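# The $L^q$-spectrum of overlapping self-similar measures for negative $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the negative moments of a self-similar measure whose support is an interval. With no separation hypothesis, we prove the multifractal formalism at $\alpha=-\tau'(q)$ for every $q<0$ at which the $L^q$-spectrum $\tau$ is differentiable and $\tau^*(\alpha)>0$. Under exponential separation we compute $\tau$ on the whole negative half-line: it is the maximum of an explicit affine function and of a pressure function attached to the points with a unique coding. As a consequence, the $L^q$-spectrum of every Bernoulli convolution exists as a limit for all real $q$. In the unbiased case its graph consists of two half-lines, for every rational parameter in $(1/2,1)$ and for all parameters in this interval outside a set of dimension zero.

## 1. Introduction

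Consider finitely many similitudes $S_i(x)=r_ix+t_i$ with $0<|r_i|<1$, and positive weights $p_i$ of sum $1$. The associated self-similar measure is the probability measure satisfying $\mu=\sum_i p_i\,\mu\circ S_i^{-1}$. **Throughout the paper the support of $\mu$ is $[0,1]$.** Logarithms are in base $2$, and $\mathcal F_n$ is the family of closed dyadic subintervals of $[0,1]$ of length $2^{-n}$. Put
$$Z_n(q)=\sum_{I\in\mathcal F_n}\mu(I)^q,\qquad \tau_n(q)=\frac1n\log Z_n(q),\qquad \tau(q)=\limsup_{n\to\infty}\tau_n(q).$$
The convex function $\tau$ is the *$L^q$-spectrum* of $\mu$. As the support is an interval, packings by centred balls define the same function, also for $q<0$.

Let $E_\alpha$ be the set of points $x$ at which $\log\mu(B(x,r))/\log r\to\alpha$ as $r\to0$. The *multifractal formalism* holds at $\alpha$ if $E_\alpha\ne\emptyset$ and its Hausdorff dimension is
$$\dim E_\alpha=\tau^*(\alpha):=\inf_{q\in\mathbb R}(\alpha q+\tau(q)).$$
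A point where $\tau$ is not differentiable is a *phase transition*.

Under the open set condition, $\tau$ is analytic and the formalism holds [2, 5]. In the presence of overlaps, much is known for positive $q$. Peres and Solomyak [21] proved that $\tau_n(q)$ converges. Feng [7] obtained the formalism at $-\tau'(q)$ whenever $q\ge1$ and the derivative exists. Following Hochman [13], call the system *exponentially separated* if there is $b>0$ such that, for infinitely many $k$, any two compositions of $k$ maps given by different words and having the same ratio have translation parts at distance at least $b^k$. For such systems, Shmerkin [23] computed $\tau$ on $[1,\infty)$ and Barral and Feng [3] computed it on $[0,1]$. For the dimension of $\mu$ itself, the separation hypothesis has recently been removed [18, 20].

Negative moments behave differently, because they require lower bounds for the mass of all small intervals. Hu and Lau [14] found an isolated local dimension, and phase transitions were exhibited in [6, 19]. For a family of overlapping systems in an integer base, Testud [24] constructed Frostman measures at all negative states and wrote $\tau$ as the maximum of two functions. He deduced examples with non-concave singularity spectra and with many phase transitions. More general results are due to Feng and Lau [8], Hare, Hare and Shen [12] and Rutar [22].

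All these works rely on the weak separation condition, which for Bernoulli convolutions restricts them to Pisot parameters. For other parameters there are estimates on local dimensions [9, 11, 16], but to our knowledge even the convergence of $\tau_n(q)$ was open. Three questions therefore arise for $q<0$.

1. Does $\tau_n(q)$ converge?
2. Does the formalism hold away from phase transitions?
3. What is $\tau(q)$ under exponential separation?

We treat the first two questions with no separation hypothesis (theorem 3.1). There is a threshold $q_c\in[-\infty,0)$ below which $\tau(q)$ is proportional to $q$, and both answers are positive on $(q_c,0)$. For Bernoulli convolutions, with any parameter and any bias, they are positive for all $q<0$.

Our main result answers the third question. For a word $u=u_1\cdots u_k$, let $S_u=S_{u_1}\circ\cdots\circ S_{u_k}$, write $S_u(x)=r_ux+t_u$, and put $p_u=p_{u_1}\cdots p_{u_k}$. An infinite word $\omega$ is a *coding* of the point $\pi(\omega)=\lim S_{\omega_1\cdots\omega_k}(0)$. Call $u$ *univoque* if there is a point of $[0,1]$ all of whose codings begin with $u$. With $\mathcal U$ the set of univoque words, define
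$$\tilde\tau(q)=\inf\Big\{\zeta\in\mathbb R:\ \sum_{u\in\mathcal U}p_u^q|r_u|^\zeta<\infty\Big\}.$$
For a probability vector $a$, put
$$s(a)=\frac{\sum a_i\log a_i}{\sum a_i\log|r_i|},\qquad c(a)=\frac{\sum a_i\log p_i}{\sum a_i\log|r_i|},$$
and let
$$\gamma=\min\{1+c(a)-s(a):\ s(a)\ge1\}.$$
Note that $\gamma\ge 1$, with equality exactly when $s(p)\ge1$. If $\sum|r_i|=1$ the open set condition holds. In all other exponentially separated cases we prove (theorem 5.1) that
$$\lim_{n\to\infty}\tau_n(q)=\max\big(1-\gamma q,\ \tilde\tau(q)\big)\qquad\text{for every }q\le0.\tag{1.1}$$
Together with [3, 23], this determines the $L^q$-spectrum on the whole real line. It has the following consequences.

- The local dimension of $\mu$ equals $\gamma$ at Lebesgue almost every point, whether or not $\mu$ is absolutely continuous.
- On $(-\infty,0]$, either $\tau$ is affine or it has a phase transition.
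- Every exponentially separated Bernoulli convolution with parameter in $(1/2,1)$ has a phase transition. Thus the mechanism found in [24], a maximum of two functions, does not need exact overlaps.

Section 2 contains three preliminary lemmas. Section 3 treats the formalism without separation. In section 4 we count the codings of a typical point, which is the main step towards (1.1). The formula is proved in section 5, and section 6 gives examples.

## 2. Cylinders and coverings

We write $\sigma$ for the shift, $\omega|k$ for the prefix of length $k$, and $\rho=\min|r_i|$. The interval $K_u=S_u([0,1])$ is a *cylinder*, and $p_u$ is its *weight*. Let $W_n$ be the set of words $u$ with $|r_u|\le2^{-n}$ that have no proper prefix with this property. The cylinders of $W_n$ cover $[0,1]$ and have length greater than $\rho2^{-n}$, and $\mu=\sum_{u\in W_n}p_u\,\mu\circ S_u^{-1}$.

The letter $C$ denotes constants that depend only on the system, the weights and $q$. Words of $W_n$ have length at most $Cn$, so for $n\ge2$ they have at most $n^C$ different ratios. The measure $\mu$ has no atoms, and $\mu(I)\ge2^{-Cn}$ for $I\in\mathcal F_n$. Hence the functions $\tau_n$ are uniformly Lipschitz. With $\underline\tau=\liminf\tau_n$, the usual covering argument gives
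$$\dim E_\alpha\le\alpha q+\underline\tau(q)\qquad\text{for all }q,\text{ if }E_\alpha\neq\emptyset.\tag{2.1}$$

**Lemma 2.1.** *Suppose a finite family of closed intervals covers each point of a set $Y$ at least $M$ times. Then a subfamily does the same, covers no point of $\mathbb R$ more than $2M$ times, and consists of intervals meeting $Y$.*

**Proof.** Take a minimal subfamily. If $2M+1$ of its members shared a point, one of them would be neither among the $M$ that reach farthest left nor among the $M$ that reach farthest right. It could then be removed. $\square$

Exponential separation is used only through the next lemma. It rests on Shmerkin's theorem [23, Theorem 6.6]: *the self-similar measure of an exponentially separated system on $\mathbb R$, with ratios $r_u$ and weights $\nu_u$, has $L^q$-spectrum $\max(1-q,T(q))$ for $q>1$, where $\sum\nu_u^q|r_u|^{T(q)}=1$.* The idea of applying this theorem to auxiliary subsystems appears in work of Jordan and Rapaport [15].

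**Lemma 2.2.** *Assume exponential separation. Let $\mathcal A$ be a finite set of words, none a prefix of another, with $\rho^22^{-L}\le|r_u|\le2^{-L}$. Let $0<b_u\le1$ and suppose that $\Sigma=\sum_{u\in\mathcal A}b_u|r_u|\ge1$. Then for all large $N$ and all $x\in\mathbb R$,*
$$\sum_{u_1,\dots,u_N\in\mathcal A:\ x\in K_{u_1\cdots u_N}}b_{u_1}\cdots b_{u_N}\le(2\Sigma/\rho^2)^N.$$

**Proof.** We first check that $(S_u)_{u\in\mathcal A}$ is exponentially separated. Let $k$ be a length at which the original system is separated, and let $N=\lfloor k/(2\max_{\mathcal A}|u|)\rfloor$. Suppose that $U\ne V$ in $\mathcal A^N$ have the same ratio $r$. Then $UV$ and $VU$ are different words with the same length and ratio, and $t_{UV}-t_{VU}=(1-r)(t_U-t_V)$. Appending a common suffix to reach length $k$ gives $|t_U-t_V|\ge b^k/2$.

Let $\mu'$ be the self-similar measure of this subsystem with weights $\nu_u=b_u|r_u|/\Sigma$. Since $\nu_u\le|r_u|$, we have $T(q)\le1-q$ for $q>1$. Shmerkin's theorem with $q$ large gives $\mu'(B(x,2^{-NL}))\le2^{-NL+N}$ for all $x$ and all large $N$. On the other hand, this mass is at least $(\rho^22^{-L}/\Sigma)^N$ times the sum to be estimated. $\square$

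Let $\Omega_u$ be the set of points of $[0,1]$ all of whose codings begin with $u$. It is the complement of the cylinders $K_{(u|j)i}$ with $j<|u|$ and $i\ne u_{j+1}$. It is therefore relatively open and a finite union of intervals. Moreover,
$$\Omega_{uv}=\Omega_u\cap S_u(\Omega_v),\qquad\mu(\Omega_u)\le p_u.\tag{2.2}$$
In particular, factors of univoque words are univoque. Among three intervals with a common point, one lies in the union of the other two. Hence the cylinders of a family of univoque words, none a prefix of another, cover no point more than twice.

**Lemma 2.3.** *If $\sum|r_i|>1$, then $\sum_{u\in\mathcal U\cap W_L}|r_u|\to0$ as $L\to\infty$, and $\tilde\tau(0)<1$.*

**Proof.** Some open interval $O$ lies in two different $K_i$. Put $H_k=[0,1]\setminus\bigcup_{|v|<k}S_v(O)$. These compact sets decrease to a set without Lebesgue density points, hence to a null set. Since $\Omega_u\subset H_{|u|}$, the measure of the union of the cylinders of $\mathcal U\cap W_L$ tends to $0$. The sum is at most twice this measure.

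Now choose $L$ and $\zeta<1$ with $\sum_{\mathcal U\cap W_L}|r_u|^\zeta<1$. Every univoque word is a concatenation of words of $\mathcal U\cap W_L$ and a remainder of bounded length. Thus $\tilde\tau(0)\le\zeta$. $\square$

## 3. Frostman measures

No separation is assumed in this section. Put
$$\alpha_{\max}=\limsup_{n\to\infty}\frac1n\max_{I\in\mathcal F_n}\log\frac1{\mu(I)}.$$
On $(-\infty,0]$ the convex function $\tau(q)+q\alpha_{\max}$ takes values in $[0,1]$, so it is nondecreasing. It equals $1$ at $0$. Let $q_c\in[-\infty,0)$ be the infimum of the set where it is positive.

**Theorem 3.1.** *Let $q_c<q<0$. Then $\tau_n(q)$ converges. If $\tau'(q)$ exists, the multifractal formalism holds at $\alpha=-\tau'(q)$. If the system consists of two maps with positive ratios, both conclusions hold for all $q<0$.*

**Remarks.**

1. For $q\le q_c$ we have $\tau(q)=-q\alpha_{\max}$ and $\tau^*(\alpha_{\max})=0$. So the theorem covers every exponent $\alpha=-\tau'(q)$ with $q<0$ and $\tau^*(\alpha)>0$. The remaining exponent may fail to occur (section 6.3).
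2. Differentiability cannot be dropped, by the examples of [24].

As in [4, 24], we construct a measure that is bounded above by $\mu(I)^q2^{-n\tau(q)}$. Convexity of $x^q$, which Feng [7] used for $q\ge1$, takes the place of the matrix structure of [24]. The new obstacle is that the mass near an interval may come from cylinders that do not contain it. The following lemma shows that this is rare.

For a dyadic interval $J$, let $3J$ be the concentric interval three times as long, and let $w_n(J)$ be the total weight of the cylinders of $W_n$ containing $J$.

**Lemma 3.2.** *Let $k\ge n\ge1$ and $I\in\mathcal F_n$. At most $Cn$ intervals $J\in\mathcal F_k$ with $J\subset I$ satisfy $\mu(3J)>2w_n(J)$.*

**Proof.** We may assume that $k-n$ exceeds a large constant. For such a $J$, the cylinders of $W_n$ with an endpoint in $3J$ have total weight greater than $w_n(J)$. By symmetry it suffices to count the $J$ for which the weight $\ell(J)$ of the cylinders with left endpoint in $3J$ exceeds $w_n(J)/2$.

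Divide these $J$ into $C$ groups, so that within a group the intervals $3J$ are disjoint and lie in an interval of length $\rho2^{-n}$. List a group from left to right as $J_1,J_2,\dots$. A cylinder with left endpoint in $3J_j$ contains $J_i$ for all $i>j$. Hence $\ell(J_i)>\frac12\sum_{j<i}\ell(J_j)$. The partial sums of the $\ell(J_i)$ thus grow by a factor at least $3/2$ at each step. They lie between $2^{-Cn}$ and $1$. $\square$

**Proof of theorem 3.1.** Let $q\in(q_c,0)$ be a point of differentiability. Put $P=\tau(q)$, $\alpha=-\tau'(q)$ and $f=\alpha q+P=\tau^*(\alpha)$. Since $\alpha\le\alpha_{\max}$, we have $f\ge\delta:=P+q\alpha_{\max}>0$.

Let $n_j=j^2$. For $j\ge2$, call $J\in\mathcal F_{n_j}$ *regular* if $\mu(3J)\le2w_{n_{j-1}}(J)$. We work on the space $\{0,1\}^{\mathbb N}$ of paths in the dyadic tree. Lemma 3.2 gives the following count, uniformly in $j<k$:

$(*)$ The paths through a given interval of level $n_j$ that are irregular at levels $n_{j+1},\dots,n_{k-1}$ visit at most $(Ck^2)^k2^{2k}=2^{o(n_k)}$ intervals of level $n_k$.

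*Step 1: the measure.* Let $J\in\mathcal F_{n_j}$ be regular, $w=w_{n_{j-1}}(J)$ and $N\ge n_j$. For $J'\in\mathcal F_N$ with $J'\subset J$, Jensen's inequality gives
$$\mu(J')^q\le w^q\sum_{u\in W_{n_{j-1}},\ K_u\supset J}\frac{p_u}{w}\,\mu(S_u^{-1}J')^q.$$
For fixed $u$, the intervals $S_u^{-1}J'$ contain distinct members of $\mathcal F_{N-n_{j-1}+1}$. Therefore
$$\sum_{J'\subset J}\mu(J')^q\le C\mu(3J)^qZ_{N-n_{j-1}+1}(q).$$

For each $i\geq1$, the sequence $Z_N(q)2^{-N(P-1/i)}$, $N\ge0$, is unbounded. Choose $N_i\ge i$ at which it exceeds all its earlier values. Let $\nu_i$ be a probability measure on paths giving mass $\mu(J')^q/Z_{N_i}(q)$ to each $J'\in\mathcal F_{N_i}$. Then $Z_{N_i}(q)\ge2^{N_i(P-1/i)}$, and
$$\nu_i(J)\le\mu(3J)^q\,2^{-n_j(P-1/i)+Cj}$$
for regular $J$ of level $n_j\le N_i$. A weak limit point $\nu$ of the $\nu_i$ satisfies
$$\nu(J)\le\mu(3J)^q\,2^{-n_jP+o(n_j)}\qquad(J\in\mathcal F_{n_j}\text{ regular}).\tag{3.1}$$

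*Step 2: almost every path has infinitely many regular intervals.* For large $i$ and $k$, a regular interval of level $n_k\le N_i$ has $\nu_i$-mass at most $2^{-\delta n_k/2}$. Any interval of level $N_i$ has mass at most $2^{-\delta N_i/2}$. Fix $j$, and split the paths that are irregular at levels $n_{j+1},\dots,n_l$ according to their next regular level up to $N_i$, if there is one. By $(*)$, for large $l$ and then large $i$, their $\nu_i$-mass is at most
$$2^{n_j}\Big(\sum_{k>l}2^{-\delta n_k/3}+2^{-\delta N_i/3}\Big).$$
Let $i\to\infty$ and then $l\to\infty$.

*Step 3: the exponent at regular levels.* Fix $\varepsilon>0$. Call $J\in\mathcal F_n$ *typical* if $2^{-n(\alpha+\varepsilon)}\le\mu(3J)\le2^{-n(\alpha-\varepsilon)}$. By (3.1), for $0<t<|q|$, the regular atypical intervals of level $n=n_j$ have total $\nu$-mass at most
$$2^{n(\tau(q+t)-P+t(\alpha-\varepsilon)+o(1))}+2^{n(\tau(q-t)-P-t(\alpha+\varepsilon)+o(1))}.$$
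For small $t$ this is summable. So on almost every path all but finitely many regular intervals are typical.

*Step 4: the gaps between regular levels.* There are at most $Z_n(q)2^{nq(\alpha-\varepsilon)}\le2^{n(f+|q|\varepsilon+o(1))}$ typical intervals of level $n$. By (3.1), each regular one has mass at most $2^{-n(f-|q|\varepsilon-o(1))}$. By $(*)$, the paths on which $n_j<n_k$ are consecutive regular levels, both typical, have mass at most
$$2^{\,n_j(f+|q|\varepsilon)-n_k(f-|q|\varepsilon)+o(n_k)}.$$
Given $\theta>0$, this is summable over the pairs with $n_k\ge(1+\theta)n_j$ once $\varepsilon$ is small, because $f>0$. Hence on almost every path the ratio of consecutive regular levels tends to $1$.

Let $(J_n)$ be a $\nu$-typical path and $x$ its limit point. Steps 2–4 and monotonicity give
$$-\tfrac1n\log\mu(3J_n)\to\alpha,\qquad\liminf\,-\tfrac1n\log\nu(J_n)\ge f.$$
Since $B(x,2^{-n})\subset3J_n\subset B(x,2^{1-n})$, we have $x\in E_\alpha$. The mass distribution principle gives $\dim E_\alpha\ge f$. By (2.1), $\dim E_\alpha=f$ and $\underline\tau(q)=\tau(q)$. Points of differentiability are dense and the $\tau_n$ are uniformly Lipschitz, so $\tau_n$ converges on all of $(q_c,0)$.

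Finally, suppose there are two maps with positive ratios. Their fixed points are $0$ and $1$, where the local dimensions are the numbers $\log p_i/\log r_i$. If $\alpha^*$ is the larger one, then $p_u\ge r_u^{\alpha^*}$ for all $u$, so $\alpha^*=\alpha_{\max}$. For $q\le q_c$, (2.1) now gives
$$0\le\dim E_{\alpha_{\max}}\le q\alpha_{\max}+\underline\tau(q)\le q\alpha_{\max}+\tau(q)=0,$$
which proves both conclusions. $\square$

## 4. The codings of a typical point

In this section and the next, the system is exponentially separated and $\sum|r_i|>1$.

Let $G_n(h,c)$ be the set of points lying in at least $2^{hn}$ cylinders of $W_n$ of weight at least $2^{-cn}$. Call the pair $(h,c)$ *admissible* if, for every $\varepsilon>0$, all but $o(2^n)$ intervals of $\mathcal F_n$ are contained in $G_n(h-\varepsilon,c+\varepsilon)$. The admissible pairs form a closed set.

**Theorem 4.1.** *If $a$ is a positive probability vector with $s(a)>1$, then $(s(a)-1,c(a))$ is admissible.*

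**Remark.** Dimension estimates alone would produce $2^{n-o(n)}$ good intervals. Negative moments require a proportion tending to $1$. We start from a poor admissible pair and improve it by inserting prescribed blocks into the codings. Each insertion discards most of the codings already found, and lemma 2.2 shows that insertions seldom fail.

The starting point is the following lemma. For $\beta$-expansions, a related almost everywhere statement is due to Kempton [17].

**Lemma 4.2.** *There is an admissible pair with $h>0$.*

**Proof.** Choose $L$ with $\sum_{\mathcal U\cap W_L}|r_u|\le2^{-8}$. By lemma 2.1 there is $\mathcal G\subset W_L$, with $\sum_{\mathcal G}|r_u|\le4$, that covers twice every point lying in two cylinders of $W_L$.

For each $x$, grow a tree of words $U$ with $x\in K_U$. If $S_U^{-1}x$ lies in two cylinders of $W_L$, give $U$ two children $Uu$ with $u\in\mathcal G$. Otherwise it has one child $Uu$, and $u\in\mathcal U\cap W_L$.

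Let $N=\lfloor n/(L+\log(1/\rho))\rfloor$. Consider the words of depth $N$, in any of these trees, that have at least $N/2$ steps of the second kind. Their cylinders have total length at most $2^N4^N2^{-4N}=2^{-N}$. Each is longer than $2^{-n}$, so together they meet $o(2^n)$ intervals of $\mathcal F_n$. For every other $x$ the tree has at least $2^{N/2}$ words of depth $N$. These extend to distinct words of $W_n$ whose cylinders contain $x$. All weights in $W_n$ are at least $2^{-Cn}$. $\square$

Two words are *$k$-close* if they become equal after deleting at most $k$ letters from each. The next lemma is in the spirit of the blowing-up lemma of information theory [1]. It says that the difference of two large sets contains a point whose coding is nearly prescribed.

**Lemma 4.3.** *Let $a$ be a positive probability vector and $\varepsilon>0$. There is $\delta>0$ such that, for all large $m$, some set $\Xi\subset W_m$ has the following properties.*

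*(i) $\#\Xi\ge2^{(s(a)-\varepsilon)m}$, and every word of $\Xi$ has weight at least $2^{-(c(a)+\varepsilon)m}$.*

*(ii) Let $\xi\in\Xi$. Let $V,T\subset\mathbb R$ satisfy $V-T\subset[0,1]$, and suppose that their $2^{-m}$-neighbourhoods $\hat V,\hat T$ have Lebesgue measure at least $2^{-\delta m}$. Then there is $y^*\in V-T$ such that each point of $B(y^*,2^{-m})$ lies in a cylinder $K_v$ with $v\in W_m$ and $v$ $\varepsilon m$-close to $\xi$.*

**Proof.** Let $\delta<\rho/10$ be small. Choose an infinite word $\xi$ with independent letters of law $a$. The law of $\pi(\xi)$ has no atoms. By the ergodic theorem, with probability tending to $1$, the prefix $\bar\xi\in W_m$ of $\xi$ satisfies the following:

- its probability is at most $2^{-(s(a)-\varepsilon/2)m}$ and its weight is at least $2^{-(c(a)+\varepsilon)m}$;
- at most $\delta'm$ indices $j\le|\bar\xi|$ have $\pi(\sigma^j\xi)\notin[\delta,1-\delta]$, where $\delta'\to0$ as $\delta\to0$.

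Let $\Xi$ be the set of these prefixes. Then (i) holds. For (ii), fix an infinite word $\xi$ as above and put $\lambda_j=|r_{\xi|j}|$. For an interval $Q$ and $z\in\mathbb R$, define
$$\Phi(Q,z)=\frac{|\hat T\cap Q|}{|Q|}\cdot\frac{|\hat V\cap(Q+z)|}{|Q|}\le1.$$
We construct a sequence of states $(Q,\omega)$, with $z=\pi(\omega)$, along which $\Phi(Q,z)$ stays positive.

*Corrections.* Suppose we are given an interval $Q^*$ of length $\ell$, a target $y$, and a word $w$ with $y\in K_w$ and $|r_w|\ge\ell$. Extend $w$ to a word $w'$ with $y\in K_{w'}$ and $\rho\delta\ell<|r_{w'}|\le\delta\ell$. Let $k$ be the least index with $\lambda_k\le\delta\ell$. The new state consists of $\omega=w'\sigma^k\xi$ and the $\delta\ell$-neighbourhood $Q$ of $Q^*$. Since $|z-y|\le\delta\ell$,
$$\Phi(Q,z)\ge(1+2\delta)^{-2}\,\Phi(Q^*,y).\tag{4.1}$$
We call this a correction of size $\ell$.

*The first state.* Put $\ell_0=2^{-2\delta m}$. Remove from $\hat V$ the points within $10\ell_0$ of $\inf V$ or $\sup V$. At least half of its measure remains. Choose intervals $Q^*$ and $Q^*+y$ of length $\ell_0$ in which $\hat T$ and this remainder, respectively, have density at least $2^{-\delta m}/4$. Then $y\in[8\ell_0,1-8\ell_0]$. A correction with $w$ empty gives a state with $\Phi\ge2^{-3\delta m}$.

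*The next state.* Let $Q_1,Q_2$ be the halves of $Q$. If $\Phi(Q_i,z)\ge(1-\delta)\Phi(Q,z)$ for some $i$, pass to $(Q_i,\omega)$.

Otherwise, let the densities of $\hat T$ in $Q_1,Q_2$ be $1+g$ and $1-g$ times its density in $Q$. Let those of $\hat V$ in $Q_1+z,Q_2+z$ be $1-g'$ and $1+g'$ times its density in $Q+z$. The mean of the two ratios $\Phi(Q_i,z)/\Phi(Q,z)$ is $1-gg'$, so $gg'>\delta$. Number the halves so that $g,g'>0$, and define $y$ by $Q_1+y=Q_2+z$. Then
$$\Phi(Q_1,y)=(1+g)(1+g')\Phi(Q,z)\ge(1+2\sqrt\delta)\Phi(Q,z).$$
Make a correction with $Q^*=Q_1$, taking for $w$ the longest prefix of $\omega$ such that $y\in K_w$. Note that $|r_w|\ge|y-z|=|Q_1|$. By (4.1), for small $\delta$, this multiplies $\Phi$ by at least $1+\sqrt\delta$.

Each step multiplies $|Q|$ by at most $2/3$ and moves $z$ by at most $|Q|$. So all targets and all values of $z$ after a given state are within $3|Q|$ of its own $z$. In particular the targets stay in $[0,1]$, and the construction is well defined.

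Stop as soon as $|Q|\le2^{-m}$, which takes at most $2m$ steps. If $N$ of these are corrections, then $2^{-3\delta m}(1-\delta)^{2m}(1+\sqrt\delta)^N\le1$. Hence $N\le C\sqrt\delta\,m$. At the end $\Phi>0$, so some $y^*\in V-T$ satisfies $|y^*-z|\le3\cdot2^{-m}$.

*The letters that survive.* Call an index $j$ *safe* if

- $\pi(\sigma^j\xi)\in[\delta,1-\delta]$;
- $\delta^{-2}2^{-m}\le\lambda_j\le\delta^2\ell_0$;
- no correction has size in $[\delta^2\lambda_j,\delta^{-2}\lambda_j]$.

The number $b$ of unsafe indices $j\le|\bar\xi|$ is at most $(\delta'+C\sqrt\delta\log(1/\delta))m$.

Let $j$ be safe, and consider the state just after the last correction of size greater than $\delta^{-2}\lambda_j$. There $\omega=w_j\sigma^j\xi$, where $w_j=w'\xi_{k+1}\cdots\xi_j$, $j>k$ and $|r_{w_j}|\ge\rho\lambda_j$. Thus $K_{w_j}\supset B(z,\rho\delta\lambda_j)$.

The next correction, if there is one, has size less than $\delta^2\lambda_j$. So all later targets, and the ball $B(y^*,2^{-m})$, lie within $6\delta^2\lambda_j+4\cdot2^{-m}\le\rho\delta\lambda_j$ of this $z$. Therefore $w_j$ remains a prefix of $\omega$ until the end, and $K_{w_j}\supset B(y^*,2^{-m})$.

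Take the last safe $j$. Since $|r_{w_j}|>2^{-m}$, each point of the ball lies in some $K_v$ with $v\in W_m$ extending $w_j$. The safe letters form a common subsequence of $v$ and $\bar\xi$. Since $|r_v|\ge\rho|r_{\bar\xi}|$, the word $v$ has at most $C(b+1)$ other letters. For small $\delta$ the two words are $\varepsilon m$-close. $\square$

**Proposition 4.4.** *Let $(h,c)$ be admissible, let $0<\theta<h$, and let $a$ be a positive probability vector. Then the following pair is admissible:*
$$(h',c')=\Big(\frac{h+\theta(s(a)-1)}{1+\theta},\ \frac{c+\theta c(a)}{1+\theta}\Big).$$

**Proof.** Fix a small $\varepsilon\in(0,h-\theta)$. Let $L$ be large, and put
$$m=\lfloor\theta L\rfloor,\qquad M=\lceil2^{(h-\varepsilon)L}\rceil,\qquad G=G_L(h-\varepsilon,c+\varepsilon).$$
Take $\delta$ and $\Xi$ from lemma 4.3. The set $[0,1]\setminus G$ is covered by at most $\kappa2^L$ intervals of $\mathcal F_L$, where $\kappa>0$ tends to $0$ as $L\to\infty$. Lemma 2.1 provides two subfamilies of $W_L$:

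- a family $\mathcal G$, with weights at least $2^{-(c+\varepsilon)L}$, that covers $G$ at least $M$ times and has $M/2\le\sum_{\mathcal G}|r_u|\le2M$;
- a family $\mathcal G_0$ that covers $[0,1]$ and has $\sum_{\mathcal G_0}|r_u|\le2$.

A *configuration* is a pair $(\mathcal C,Y)$, where $\mathcal C$ is a nonempty set of words with a common ratio $r$ and $Y$ is a nonempty finite subset of $\bigcap_{U\in\mathcal C}K_U$. We define two operations. Each produces a configuration $(\mathcal C',Y')$ with $Y'\subset Y$.

*Operation A: branching.* Partition the line into cells of length $\rho2^{-L}|r|$. At most $C2^L$ of them meet $Y$. Call a cell *bad* if it meets $S_U([0,1]\setminus G)$ for at least half of the words $U\in\mathcal C$. There are at most $C\kappa2^L$ bad cells. Hence either a cell that is not bad holds a proportion at least $2^{-L}/C$ of $Y$, or a bad cell holds a proportion at least $2^{-L}/(C\kappa)$. Choose such a cell, and let $x_0\in Y$ be a median of the points of $Y$ in it.

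Consider the words $Uu$ with $U\in\mathcal C$ and $x_0\in K_{Uu}$. In the first case take $u\in\mathcal G$, which gives at least $M\#\mathcal C/2$ words. In the second take $u\in\mathcal G_0$, which gives at least $\#\mathcal C$ words. Each $K_{Uu}$ is longer than the cell, so it contains the whole part of the cell on one side of $x_0$. Keep the words with the most frequent side and ratio $r_u$, and the points of $Y$ in that part of the cell. One of the following holds:

- **(A1)** $\#Y'\ge C^{-1}2^{-L}\#Y$, $\ \#\mathcal C'\ge L^{-C}M\#\mathcal C$, and the appended words lie in $\mathcal G$;
- **(A2)** $\#Y'\ge(C\kappa)^{-1}2^{-L}\#Y$ and $\#\mathcal C'\ge L^{-C}\#\mathcal C$.

*Operation B: inserting a block.* Given $\xi\in\Xi$, we append a single word $v\in W_m$ to some of the words of $\mathcal C$, so that
$$\#Y'\ge C^{-1}2^{-m}\#Y,\qquad\#\mathcal C'\ge C^{-1}2^{-m}\#\mathcal C,\tag{4.2}$$
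and one of the following holds:

- **(B1)** $v$ is $\varepsilon m$-close to $\xi$;
- **(B2)** the first bound in (4.2) holds with an extra factor $2^{\delta m}$;
- **(B3)** the second bound in (4.2) holds with an extra factor $2^{\delta m}$.

To do this, consider the numbers $x/r$, $x\in Y$, and the numbers $t_U/r$, $U\in\mathcal C$. Their differences $S_U^{-1}x$ lie in $[0,1]$, so each family has diameter at most $1$. Partition the line into cells of length $\rho2^{-m}/4$. Call a cell *heavy* for a family if it holds a proportion at least $2^{-m}/C$ of it. Here $C$ is large enough that the heavy cells hold at least half of the family. Let $V$ and $T$ be the parts of the two families in their heavy cells.

If $|\hat V|<2^{-\delta m}$, then $V$ meets at most $C2^{(1-\delta)m}$ cells. Choose the fullest of them, and any heavy cell for the second family; this will give (B2). The case $|\hat T|<2^{-\delta m}$ is symmetric and will give (B3). Otherwise apply lemma 4.3, and choose the cells of two points of $V$ and $T$ whose difference is $y^*$.

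Let $y_0$ and $t_0$ be medians of the two families in the chosen cells, and choose $v\in W_m$ with $y_0-t_0\in K_v$. In the last case $|y_0-t_0-y^*|\le2^{-m}$, so $v$ can be chosen to satisfy (B1). The cylinder $K_v$ contains an interval of length $\rho2^{-m}/2$ on one side of $y_0-t_0$. If this is the right side, keep those $x$ and $U$ from the chosen cells for which $x/r\ge y_0$ and $t_U/r\le t_0$. Otherwise reverse both inequalities. Then $x\in K_{Uv}$ for all the retained $x$ and $U$, as required.

*Iteration.* Let $n$ be large in terms of $L$, and put $N=\lfloor n/(L+m+2\log(1/\rho))\rfloor$. Fix $\boldsymbol\xi=(\xi^1,\dots,\xi^N)\in\Xi^N$ and a $2^{-n}$-separated set $Y\subset[0,1]$ with $\#Y\ge2^n/n$. Start from the empty word and $Y$. In round $k=1,\dots,N$, apply A and then B with $\xi^k$.

The final configuration $(\mathcal C_N,Y_N)$ consists of words $u_1v_1\cdots u_Nv_N$. The blocks $v_k$ and the ratios $r_{u_k}$ are the same for all these words. Let $N_1,N_2,N_3$ count the occurrences of (A2), (B2), (B3). Below, $o(1)$ denotes a quantity that tends to $0$ as $L\to\infty$, for $n$ large in terms of $L$, uniformly in $\boldsymbol\xi$ and $Y$.

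The set $Y_N$ lies in an interval of length $2^{-(L+m)N}$, so $\#Y_N\le2\cdot2^{n-(L+m)N}$. Comparison with the lower bounds gives $\kappa^{-N_1}2^{\delta mN_2}\le2nC^N$. Hence
$$N_1+N_2=o(1)N.\tag{4.3}$$

Next we claim that
$$(L^{-C}M2^{-m})^N\,M^{-N_1}\,2^{\delta mN_3}\ \le\ \#\mathcal C_N\ \le\ (L^CM2^{-m})^N.\tag{4.4}$$
The left inequality comes from the two operations. For the right one, let $\mathcal R\subset W_m$ contain exactly one word of each ratio. In every word of $\mathcal C_N$, replace each $v_k$ by the word of $\mathcal R$ with the same ratio. Since
$$t_{u_1v_1\cdots u_Nv_N}=\sum_k r_{u_1v_1\cdots u_{k-1}v_{k-1}}\,(t_{u_k}+r_{u_k}t_{v_k}),$$
all the cylinders are translated by the same amount. They therefore still have a common point.

The new words are distinct elements of $\mathcal A^N$, where $\mathcal A=\{uv:u\in\mathcal G\cup\mathcal G_0,\ v\in\mathcal R\}$. As $\theta<h-\varepsilon$, for large $L$ we have
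$$1\le\rho M2^{-m}/2\le\sum_{w\in\mathcal A}|r_w|\le L^CM2^{-m}.$$
Lemma 2.2 with all $b_w=1$ proves the claim.

By (4.3) and (4.4), also $N_3=o(1)N$. Say that $\boldsymbol\xi$ *serves* $x$ if $x$ lies in at least $2^{(h-\theta-2\varepsilon)LN}$ cylinders $K_{u_1v_1\cdots u_Nv_N}$ of the following form: $u_k\in W_L$, $v_k\in W_m$, and for all but $\varepsilon N$ indices $k$, the word $u_k$ is in $\mathcal G$ and $v_k$ is $\varepsilon m$-close to $\xi^k$. We have proved that each $\boldsymbol\xi$ serves some point of every $2^{-n}$-separated set with at least $2^n/n$ elements.

*Varying the prescribed blocks.* Now let $Y$ be $2^{-n}$-separated with $\#Y\ge2^{n+1}/n$. Each $\boldsymbol\xi$ serves at least half of $Y$, since the points it does not serve number fewer than $2^n/n$. So some $x\in Y$ is served by at least half of $\Xi^N$.

A word of $W_m$ is $\varepsilon m$-close to at most $2^{C\varepsilon\log(1/\varepsilon)m}$ words. Hence a given word $u_1v_1\cdots u_Nv_N$ is counted for at most
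$$2^N(\#\Xi)^{\varepsilon N}\,2^{C\varepsilon\log(1/\varepsilon)mN}$$
sequences $\boldsymbol\xi$. It follows that $x$ lies in at least $2^{(h-\theta+\theta s(a)-\varepsilon')LN}$ of these cylinders, each of weight at least $2^{-(c+\theta c(a)+\varepsilon')LN}$. Here $\varepsilon'$ is as small as we like if $\varepsilon$ is small and then $L$ is large.

Adding at most $C(N+L+m)$ letters extends these words to distinct words of $W_n$ whose cylinders contain $x$. Since $n=(1+\theta+o(1))LN$, we get $x\in G_n(h'-2\varepsilon',c'+2\varepsilon')$. So the complement of this set contains no $2^{-n}$-separated set with $2^{n+1}/n$ or more points. It therefore meets at most $C2^n/n$ intervals of $\mathcal F_n$. $\square$

**Proof of theorem 4.1.** Take $(h,c)$ from lemma 4.2 and fix $0<\theta<\min(h,s(a)-1)$. Apply proposition 4.4 repeatedly. The first coordinate stays above $\theta$, and the pairs converge to $(s(a)-1,c(a))$. $\square$

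## 5. The function $\tau$

**Theorem 5.1.** *Suppose that the system is exponentially separated and $\sum|r_i|>1$. Then for every $q\le0$,*
$$\lim_{n\to\infty}\tau_n(q)=\max\big(1-\gamma q,\ \tilde\tau(q)\big).$$
*Moreover, Lebesgue almost every point of $[0,1]$ belongs to $E_\gamma$.*

**Remarks.**

1. The ratios may be unequal and of either sign.
2. The convex function $\tilde\tau(q)-(1-\gamma q)$ is negative at $0$ by lemma 2.3. If it vanishes at some $q_0<0$, its left derivative there is negative, so $q_0$ is a phase transition. Otherwise $\tau$ is affine on $(-\infty,0]$.

The case $q=0$ follows from lemma 2.3. Fix $q<0$.

### 5.1. The upper bound

Fix $\varepsilon>0$. The condition $s(a)\ge1$ says that the concave function $\sum a_i\log(|r_i|/a_i)$ is nonnegative, and this function is positive at $a_i=|r_i|/\sum|r_j|$. So the positive vectors with $s(a)>1$ are dense in $\{s\ge1\}$. By theorem 4.1 there is an admissible pair with $h>0$ and $c-h\le\gamma+\varepsilon$.

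Fix an integer $D$ with $D^\varepsilon\ge20/\rho^2$, and then take $L$ large. Put $M=\lceil2^{(h-\varepsilon)L}\rceil$. Partition $[0,1]$ into three sets:

- $Y_1=G_L(h-\varepsilon,c+\varepsilon)$;
- $Y_2$, the points outside $Y_1$ that lie in at least $D$ cylinders of $W_L$;
- $Y_3$, the remaining points.

Put $(M_1,M_2,M_3)=(M,D,1)$. By lemma 2.1 there are families $\mathcal G_j\subset W_L$ of cylinders meeting $Y_j$, which cover $Y_j$ at least $M_j$ times and no point more than $2M_j$ times. We take $\mathcal G_1$ among the words of weight at least $2^{-(c+\varepsilon)L}$. Then $\#\mathcal G_j\le CM_j2^L$. By admissibility, $\sum_{\mathcal G_2}|r_u|\le1$ for large $L$.

*A random coding.* For $y\in Y_j$, fix $M_j$ words of $\mathcal G_j$ whose cylinders contain $y$. Given $x\in[0,1]$, put $y_0=x$. Choose $u_k$ uniformly among the words fixed for $y_{k-1}$, and put $y_k=S_{u_k}^{-1}y_{k-1}$. Step $k$ has *type* $j$ if $y_{k-1}\in Y_j$. Let $U=u_1\cdots u_N$, and let $N_j$ count the steps of type $j$. The probability of $U$ is $\mathbb P_x(U)=M^{-N_1}D^{-N_2}$.

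Steps of type 2 are rare, for every $x$. Indeed, put $b_u=1$ on $\mathcal G_2\cup\mathcal G_3$ and $b_u=1/M$ on the rest of $\mathcal G_1$. Then $1\le\sum b_u|r_u|\le5$, and $\mathbb P_x(U)D^{N_2}\le b_{u_1}\cdots b_{u_N}$. Lemma 2.2 gives $\mathbb E_x[D^{N_2}]\le(10/\rho^2)^N$. By the choice of $D$, for all large $N$ and all $x$,
$$\mathbb P_x(N_2\le\varepsilon N)\ge\tfrac12.\tag{5.1}$$

*The mass of an interval.* Let $\Pi$ be the product over the $N$ steps of a factor equal to $2^{-(\gamma+3\varepsilon)L}$ for types 1 and 2, and to $p_{u_k}$ for type 3. Then $p_U/\mathbb P_x(U)\ge2^{-CLN_2}\Pi$. If $x$ is the midpoint of $I\in\mathcal F_{NL-1}$, every $K_U$ that occurs is contained in $I$. Therefore
$$\mu(I)\ge\mathbb E_x\big[p_U/\mathbb P_x(U)\big]\ge2^{-C\varepsilon LN}\,\mathbb E_x\big[\Pi\,\mathbf 1_{N_2\le\varepsilon N}\big].$$
By (5.1) and Jensen's inequality, $\mu(I)^q\le C2^{C\varepsilon LN}\,\mathbb E_x[\Pi^q]$. Each $K_U$ contains at most one midpoint. Summing over words and types, we obtain
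$$Z_{NL-1}(q)\le C2^{C\varepsilon LN}\Big(C2^{(1-q(\gamma+3\varepsilon))L}+\sum_{u\in\mathcal G_3}p_u^q\Big)^N.\tag{5.2}$$

*The words of type 3.* Let $u\in\mathcal G_3$ and $y\in K_u\cap Y_3$. Suppose that $S_{u|k}^{-1}y$ lies in two of the $K_i$, for some $k<|u|$. Then $y$ lies in a cylinder of $W_L$ whose word first differs from $u$ at position $k+1$. So there are fewer than $D$ such $k$. Removing the corresponding letters cuts $u$ into at most $D$ univoque words, possibly empty.

Hence, for $\zeta>\tilde\tau(q)$, the sum $\sum_{\mathcal G_3}p_u^q|r_u|^\zeta$ is bounded independently of $L$. That is, $\sum_{\mathcal G_3}p_u^q=O(2^{\zeta L})$.

The sequence $Z_n(q)$ increases with $n$. In (5.2), let $N\to\infty$, then $L\to\infty$, then $\varepsilon\to0$. This gives
$$\tau(q)\le\max(1-\gamma q,\tilde\tau(q)).\tag{5.3}$$

### 5.2. The affine part

Put $\gamma_\varepsilon=\min\{1+c(a)-s(a):s(a)\ge1-\varepsilon\}$, which tends to $\gamma$ as $\varepsilon\to0$. Divide $W_n$ into at most $n^C$ classes according to the number of occurrences of each letter. A class with frequency vector $a$ has at most $|r_u|^{-s(a)}$ words, each of weight $|r_u|^{c(a)}$.

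The cylinders in classes with $s(a)<1-\varepsilon$ thus have total length at most $n^C2^{-\varepsilon n}$. The other cylinders have total weight at most $n^C2^{-n(\gamma_\varepsilon-1)}$. By Markov's inequality,
$$\mu(B(x,2^{-n}))\le2^{-n(\gamma_\varepsilon-\varepsilon)}$$
outside a set of measure $n^C2^{-\varepsilon n}$. Hence $\underline\tau(q)\ge1-\gamma q$, and the lower local dimension is at least $\gamma$ almost everywhere.

We have $\tilde\tau(q)\le\tilde\tau(0)+C|q|$. So by lemma 2.3 and (5.3), $\tau(q)=1-\gamma q$ for $q<0$ close to $0$. For such $q$, the intervals $I\in\mathcal F_n$ with $\mu(I)\le2^{-n(\gamma+\varepsilon)}$ have total length at most $2^{n(q\varepsilon+o(1))}$. By the Borel–Cantelli lemma, the upper local dimension is at most $\gamma$ almost everywhere.

### 5.3. The univoque part

It remains to prove that $\underline\tau(q)\ge\tilde\tau(q)$. We may assume that $\mathcal U$ is infinite. Let $X$ be the subshift of infinite words all of whose prefixes are univoque. For an ergodic measure $\eta$ on $X$ with entropy $h(\eta)$, put
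$$s(\eta)=\frac{h(\eta)}{-\sum\eta[i]\log|r_i|},\qquad c(\eta)=\frac{\sum\eta[i]\log p_i}{\sum\eta[i]\log|r_i|}.$$
For each $k$, König's lemma shows that every univoque word is a concatenation of words of length $k$ occurring in $X$, followed by a remainder of bounded length. The variational principle [25, Theorem 9.10] therefore gives $\tilde\tau(q)\le\sup_\eta(s(\eta)-qc(\eta))$. So it suffices to prove, for each ergodic $\eta$, that
$$\underline\tau(q)\ge s(\eta)-qc(\eta).\tag{5.4}$$

Let $F$ be the finite set of endpoints of the $K_i$. For $\omega\in X$, write $x_k=\pi(\sigma^k\omega)$. The point $x_0$ lies in the closure of every $\Omega_{\omega|k}$. So it is not interior to any cylinder whose word is not a prefix of $\omega$. It follows that the open ball of radius $d(x_j,F)$ about $x_j$ lies in $\Omega_{\omega_{j+1}}$. By (2.2),
$$\Omega_{\omega|k}\ \text{ contains the open ball about }x_0\text{ of radius }\ \min_{j<k}|r_{\omega|j}|\,d(x_j,F).\tag{5.5}$$
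The map $\pi$ is at most two-to-one on $X$. Hence, if $\eta$ has no atoms, almost surely $x_k\notin F$ for all $k$.

**Lemma 5.2.** *If $h(\eta)>0$, then $E_{c(\eta)}$ contains a set of uniquely coded points of dimension at least $s(\eta)$.*

For Bernoulli convolutions and orbits that stay away from the overlap, the corresponding mass estimate is in [16].

**Proof.** Write $h=h(\eta)$ and fix $\varepsilon>0$. If $d(x_k,F)\le2^{-\varepsilon k}$, then $\sigma^k\omega$ begins with one of at most $C$ words of $\mathcal U\cap W_{\lceil\varepsilon k\rceil}$. These have length at least $l=\lfloor\varepsilon k/\log(1/\rho)\rfloor$. Consider the $\omega$ for which this happens and also
$$\eta[\omega|k]\ge2^{-k(h+\varepsilon')},\qquad\eta[\omega|(k+l)]\le2^{-(k+l)(h-\varepsilon')}.$$
They form a set of measure at most $C2^{k(h+\varepsilon')-(k+l)(h-\varepsilon')}$, which is summable in $k$ for small $\varepsilon'$. By the Shannon–McMillan–Breiman theorem, $d(x_k,F)=2^{-o(k)}$ almost surely.

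By (5.5), $\Omega_{\omega|k}$ contains a ball about $x_0$ of radius $|r_{\omega|k}|2^{-o(k)}$. This ball has $\mu$-mass at most $p_{\omega|k}$ and $(\eta\circ\pi^{-1})$-mass at most $\eta[\omega|k]$. The ball of radius $|r_{\omega|k}|$ has $\mu$-mass at least $p_{\omega|k}$. The ergodic theorem and the mass distribution principle complete the proof. $\square$

With (2.1), this proves (5.4) when $h(\eta)>0$. In zero entropy the orbit may approach $F$ exponentially fast, and we use the following lemma instead.

**Lemma 5.3.** *For all large $n$ there is a word $u$ in which each letter $i$ occurs $\eta[i]n+o(n)$ times, and such that $\Omega_u$ contains an interval of length $|r_u|2^{-o(n)}$.*

**Proof.** Suppose first that $\eta$ is carried by the orbit of a periodic word $vvv\cdots$. We may assume $r_v>0$. The nonempty relatively open sets $\Omega_{v^k}\subset\Omega_v$ shrink to the fixed point of $S_v$. Since $\Omega_v$ is a finite union of intervals, it contains an open interval $J$ with this fixed point as an endpoint. Then $S_v^k(J)\subset\Omega_{v^k}$ by (2.2), and a power of $v$ does what is required.

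Otherwise $\eta$ has no atoms. Fix a generic $\omega$, not eventually periodic, with $x_k\notin F$ for all $k$. The numbers $b_k=d(x_k,\{0,1\})$ satisfy $b_{k+1}\le b_k/\rho$. If $b_k\le2^{-\varepsilon k}$ infinitely often, the orbit would spend a fixed positive proportion of time in every neighbourhood of $\{0,1\}$. This contradicts genericity, so $b_k=2^{-o(k)}$.

Put $R=2\#F+1$, and consider the factors $u^k=\omega_{k+1}\cdots\omega_{k+n}$ for $0\le k\le Rn$. They all have the required letter counts.

*Case 1: for some $k\le Rn$ and some $\omega'\in X$, the longest common prefix of $\omega'$ and $\sigma^k\omega$ is $u^k$.* The point $\pi(\sigma^n\omega')$ is not interior to $K_{\omega_{k+n+1}}$. Hence
$$\rho\,b_{k+n+1}|r_{u^k}|\le|x_k-\pi(\omega')|\le|r_{u^k}|.$$
Let $u$ be the longest prefix of $u^k$ with $\rho|r_u|\ge|r_{u^k}|$. It omits at most $C$ letters. The cylinders that form the complement of $\Omega_u$ are longer than $|x_k-\pi(\omega')|$, and neither of these two points is interior to any of them. So the open interval between the two points lies in $\Omega_u$, and we are done.

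*Case 2: in $X$, each $u^k$ determines the letter that follows it.* Then the words $u^k$ are pairwise distinct, since otherwise $\omega$ would be eventually periodic.

Choose $\delta>0$, independent of $n$, with the following property: if $\pi(X)\setminus\{e\}$ has a point within $\delta$ of $e\in F$, then $\pi(X)$ accumulates at $e$ from the side of that point. We claim that $\Omega_{u^k}$ contains an interval of length $\delta|r_{u^k}|$ for some $k\in\{0,n,\dots,(R-1)n\}$.

Suppose not. Fix such a $k$ and write $u=u^k$. Apply (5.5) to $\sigma^k\omega$, and let $j<n$ and $e\in F$ realize the minimum. Then $0<|x_{k+j}-e|<\delta$, and $S_{u|j}$ maps the open interval $J$ between $e$ and $x_{k+j}$ into $\Omega_u$.

Let $\omega''\in X$ satisfy $\pi(\omega'')\in J$. Such words exist with $\pi(\omega'')$ arbitrarily close to $e$. Each $\Omega_{\omega''|l}$ meets $J$, so $(u|j)\omega''\in X$ by (2.2). This word codes a point of $\Omega_u$, so it begins with $u$. By the hypothesis of case 2, $\omega''$ begins with $u^{k+j}$.

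Thus $e$ and the side on which $J$ lies determine $u^{k+j}$. There are only $2\#F<R$ such pairs, while the $R$ indices $k+j$ are distinct. This contradicts the distinctness of the factors. $\square$

By lemma 5.3 and (2.2), every $\mathcal F_n$ contains an interval of mass at most $2^{-n(c(\eta)-o(1))}$. This gives (5.4) when $h(\eta)=0$, and completes the proof of theorem 5.1. $\square$

## 6. Examples

### 6.1. Bernoulli convolutions

Let $1/2<\lambda<1$, $S_0(x)=\lambda x$ and $S_1(x)=\lambda x+1-\lambda$. By theorem 3.1 and [21], for every $\lambda$ and all weights, $\tau_n(q)$ converges for all real $q$. The formalism holds at $-\tau'(q)$ for every $q<0$ at which the derivative exists.

The system is exponentially separated for every rational $\lambda$. The same is true for every algebraic $\lambda$ that is not a root of a nonzero polynomial with coefficients in $\{-1,0,1\}$, and for all $\lambda$ outside a set of Hausdorff dimension zero [13].

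**Theorem 6.1.** *Suppose that this system is exponentially separated and $p_0=p_1=1/2$. Let $d_\lambda$ be the Hausdorff dimension of the set of points with a unique coding, and let $\alpha_\lambda=\log2/\log(1/\lambda)$. Then for all $q\in\mathbb R$,*
$$\tau(q)=\max\big(1-q,\ d_\lambda-\alpha_\lambda q\big).$$
*There is exactly one phase transition, at $q=-(1-d_\lambda)/(\alpha_\lambda-1)$.*

**Proof.** Here $s(p)=\alpha_\lambda>1$, so $\gamma=1$. Since $p_u=r_u^{\alpha_\lambda}$, we have $\tilde\tau(q)=\tilde\tau(0)-\alpha_\lambda q$. Covering by univoque cylinders gives $d_\lambda\le\tilde\tau(0)$. Lemma 5.2 and the variational principle give the reverse inequality. Theorem 5.1 now settles $q\le0$. For $q>1$ we have $\tau(q)=1-q$ by [23], and convexity extends this to $[0,1]$. $\square$

By Glendinning and Sidorov [10], $d_\lambda=0$ exactly when $\lambda$ is at least $\lambda_c=0.559\ldots$, the reciprocal of the Komornik–Loreti constant. For $\lambda=2/3$, for example, the phase transition is at
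$$q=-\frac{\log(3/2)}{\log(4/3)}=-1.409\ldots$$
Some separation hypothesis is necessary in theorem 5.1. If $1/\lambda$ is a Pisot number, the local dimension at Lebesgue almost every point is greater than $1$ [9].

### 6.2. Biased Bernoulli convolutions

Keep the same exponentially separated maps, with weights $p<1/2$ and $1-p$. Let $H$ be the binary entropy. If $H(p)\ge\log(1/\lambda)$, then $\gamma=1$. Otherwise $\mu$ is singular, and
$$\gamma=\frac{a\log p+(1-a)\log(1-p)}{\log\lambda},\qquad\text{where }a\in(p,1/2)\text{ and }H(a)=\log(1/\lambda).$$
The constant words are univoque, so $\tilde\tau(q)\ge-q\log p/\log\lambda$ for $q<0$. Since $\gamma<\log p/\log\lambda$, there is always a phase transition. For $\lambda\ge\lambda_c$ we have $\tilde\tau(0)=0$, and so
$$\tau(q)=\max\Big(1-\gamma q,\ -q\,\frac{\log p}{\log\lambda}\Big)\qquad(q\le0).$$

### 6.3. An empty level set

The restriction $q>q_c$ in theorem 3.1 cannot be removed from the statement on the formalism. Take nine maps with equal weights:
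$$S(x)=\frac x2+\frac16,\qquad T_j(x)=\frac x6+\frac j{18}\quad(j=0,1,2,3,12,13,14,15).$$
The maps $T_j$ have attractor $[0,1/3]\cup[2/3,1]$, and they send $[0,1]$ into this set. The intervals $S^k([2/3,1])$, $k\ge1$, cover $(1/3,2/3)$. So every point has a coding in which $S$ occurs finitely often, and all local dimensions are at most $\log9/\log6$.

On the other hand, $S^k((1/3,2/3))$ has mass at most $9^{-k}$. Hence $\alpha_{\max}\ge\log9/\log2$. As $-\tau'(q)\to\alpha_{\max}$ when $q\to-\infty$, theorem 3.1 forces $q_c>-\infty$. For $q<q_c$ the derivative $\tau'(q)=-\alpha_{\max}$ exists, yet $E_{\alpha_{\max}}=\emptyset$.

## References

1. R. Ahlswede, P. Gács and J. Körner, Bounds on conditional probabilities with applications in multi-user communication, *Z. Wahrsch. Verw. Gebiete* 34 (1976).
2. M. Arbeiter and N. Patzschke, Random self-similar multifractals, *Math. Nachr.* 181 (1996).
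3. J. Barral and D.-J. Feng, On multifractal formalism for self-similar measures with overlaps, *Math. Z.* 298 (2021).
4. G. Brown, G. Michon and J. Peyrière, On the multifractal analysis of measures, *J. Stat. Phys.* 66 (1992).
5. R. Cawley and R. D. Mauldin, Multifractal decompositions of Moran fractals, *Adv. Math.* 92 (1992).
6. D.-J. Feng, The limited Rademacher functions and Bernoulli convolutions associated with Pisot numbers, *Adv. Math.* 195 (2005).
7. D.-J. Feng, Gibbs properties of self-conformal measures and the multifractal formalism, *Ergodic Theory Dynam. Systems* 27 (2007).
8. D.-J. Feng and K.-S. Lau, Multifractal formalism for self-similar measures with weak separation condition, *J. Math. Pures Appl.* 92 (2009).
9. D.-J. Feng and N. Sidorov, Growth rate for beta-expansions, *Monatsh. Math.* 162 (2011).
10. P. Glendinning and N. Sidorov, Unique representations of real numbers in non-integer bases, *Math. Res. Lett.* 8 (2001).
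11. K. E. Hare and K. G. Hare, Local dimensions of overlapping self-similar measures, arXiv:1807.08676.
12. K. E. Hare, K. G. Hare and W. Shen, The $L^q$-spectrum for a class of self-similar measures with overlap, arXiv:1909.08941.
13. M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, *Ann. of Math.* 180 (2014).
14. T.-Y. Hu and K.-S. Lau, Multifractal structure of convolution of the Cantor measure, *Adv. Appl. Math.* 27 (2001).
15. T. Jordan and A. Rapaport, Dimension of ergodic measures projected onto self-similar sets with overlaps, *Proc. London Math. Soc.* 122 (2021).
16. T. Jordan, P. Shmerkin and B. Solomyak, Multifractal structure of Bernoulli convolutions, *Math. Proc. Cambridge Philos. Soc.* 151 (2011).
17. T. Kempton, Counting $\beta$-expansions and the absolute continuity of Bernoulli convolutions, arXiv:1203.5698.
18. S. Kittle and C. Kogler, The exact overlaps conjecture for self-similar measures on the real line, arXiv:2610.10511.
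19. K.-S. Lau and X.-Y. Wang, Some exceptional phenomena in multifractal formalism: Part I, *Asian J. Math.* 9 (2005).
20. OpenAI, The entropy-rate dimension formula for self-similar measures on the line, preprint (2026), github.com/openai/math.
21. Y. Peres and B. Solomyak, Existence of $L^q$ dimensions and entropy dimension for self-conformal measures, *Indiana Univ. Math. J.* 49 (2000).
22. A. Rutar, A multifractal decomposition for self-similar measures with exact overlaps, arXiv:2104.06997.
23. P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, *Ann. of Math.* 189 (2019).
24. B. Testud, Phase transitions for the multifractal analysis of self-similar measures, *Nonlinearity* 19 (2006).
25. P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
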